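\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}

\title{The sandglass conjecture does not extend to distributive lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\op}{\mathrm{op}}


\begin{document}

\maketitle

\begin{abstract}
Two subsets $\mathcal{A}, \mathcal{B}$ of a finite lattice form a recovering pair if, for $a \in \mathcal{A}$ and $b \in \mathcal{B}$, the meet $a \wedge b$ determines $a$ and the join $a \vee b$ determines $b$. The elements below a fixed element and those above it form such a pair, called a sandglass. Ahlswede and Simonyi conjectured that a sandglass maximizes $|\mathcal{A}||\mathcal{B}|$ in every product of chains, and left open whether this can fail in any lattice. We show that it fails in distributive lattices, and by a polynomial factor. Our examples are the lattices of ideals of posets of height three; an example of height two would disprove the Boolean case of the conjecture. We also show that in every distributive lattice $|\mathcal{A}||\mathcal{B}| \le s^{1.389}$, where $s$ is the value of the best sandglass.
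\end{abstract}

\section{Introduction}
Recovering pairs in lattices go back to Ahlswede and Simonyi \cite{AS94}. A pair $(\mathcal{A}, \mathcal{B})$ of subsets of a finite lattice $L$ is \textit{recovering} if for all $a, a' \in \mathcal{A}$ and $b, b' \in \mathcal{B}$,
$$a \wedge b=a' \wedge b' \implies a=a', \qquad a \vee b=a' \vee b' \implies b=b'.$$
Let $r(L)$ be the maximum of $|\mathcal{A}||\mathcal{B}|$ over such pairs. If the first implication is required only for $b=b'$, and the second only for $a=a'$, we get the weaker notion of a \textit{cancellative} pair. For $L=2^{[n]}$, complementing the members of $\mathcal{B}$ turns these into the familiar definitions in terms of set differences.

For $c \in L$, write $\dn c=\{x: x \le c\}$ and $\up c=\{x: x \ge c\}$. The pair $(\dn c, \up c)$ is called a \textit{sandglass}. It is recovering, because $a \wedge b=a$ and $a \vee b=b$ whenever $a \le c \le b$. Hence
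$$r(L) \ge s(L):=\max_{c \in L}\, |\dn c|\,|\up c|.$$
In 1989 Simonyi conjectured that equality holds for Boolean lattices, that is, $r(2^{[n]})=2^n$. The Sandglass Conjecture of \cite{AS94} asserts that $r(L)=s(L)$ for every product of finite chains. Ahlswede and Simonyi proved it for products of two chains, and left open whether $r(L)>s(L)$ can occur in any lattice. As far as we know, no such lattice has been found since.

Most later work concerns the Boolean case. Holzman and K\"orner \cite{HK95} proved $r(2^{[n]}) \le 2.3264^n$, and the base was lowered in \cite{Soltesz18, Janzer18, NY20, MSV25}. Fang and Huang \cite{FH26} then showed that cancellative pairs satisfy $|\mathcal{A}||\mathcal{B}| \le 2.25^n$, which is sharp by a construction of Tolhuizen \cite{Tol2000}; see also Chang \cite{Chang26}. For recovering pairs, further improvements by Costa \cite{Costa26}, Demin \cite{Demin26} and Sha \cite{Sha26} have brought the bound down to $2.07995^n$. Thus cancellative pairs can beat sandglasses, while recovering pairs are expected not to.

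In this note we transfer the advantage of cancellative pairs to recovering pairs in a larger lattice. Recall that the finite distributive lattices are exactly the lattices $J(P)$ of ideals (down-closed subsets) of finite posets $P$. The \textit{height} of $P$ is the number of elements in a longest chain.

\begin{theorem}\label{thm_main}
There is a finite distributive lattice $L=J(P)$ with
$$r(L)>s(L).$$
The poset $P$ can be chosen to have height three. It can also be chosen so that its Hasse diagram is a forest.
\end{theorem}

It follows directly from the definitions that
\begin{align}\label{eq_product}
s(L_1 \times L_2)=s(L_1)s(L_2), \qquad r(L_1 \times L_2) \ge r(L_1)r(L_2).
\end{align}
So there is a fixed $\delta>0$ such that $r(L^t) \ge s(L^t)^{1+\delta}$ for all $t \ge 1$.

Theorem \ref{thm_main} does not settle the conjecture for Boolean lattices or for products of chains, but it comes close to each in the following sense. Products of chains correspond to disjoint unions of chains, so the second example shows that these chains cannot be replaced by trees. If $P$ has height at most two, then the sandglass centered at the set of minimal elements has product $2^{|P|}$, and $J(P)$ is a sublattice of $2^P$. Therefore Simonyi's conjecture is \emph{equivalent} to the statement that $r(J(P))=s(J(P))$ for all posets of height at most two, and the first example shows that this statement is false for height three. In particular, a proof of the Sandglass Conjecture has to use more than distributivity.

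Distributivity does limit the size of the failure. Since $s(L) \ge |L|$, the trivial bound is $r(L) \le s(L)^2$, and we improve its exponent.

\begin{theorem}\label{thm_upper}
Let $\varphi=(1+\sqrt{5})/2$. Every cancellative pair $(\mathcal{A}, \mathcal{B})$ in a finite distributive lattice $L$ satisfies
$$|\mathcal{A}||\mathcal{B}| \le s(L)^{2\log_2 \varphi} \le s(L)^{1.389}.$$
\end{theorem}

The closest earlier result to Theorem \ref{thm_main} is due to Nair and Yazdanpanah \cite{NY20}. They showed that in the Boolean lattice one can exceed $2^n$ by an exponential factor if the decoding may fail for a vanishing fraction of the pairs $(a,b)$. Our construction is a zero-error use of the principle of Han and Kobayashi \cite{HanK81} that each decoder may profit from learning part of the other message. We also use a parity check to repair erased information, as in Tolhuizen's construction \cite{Tol2000}.

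\section{The proof}
All lattices in this paper are finite. We write $K^{\op}$ for the dual of a lattice $K$, in which meets and joins are interchanged. Note that $s(K^{\op})=s(K)$.

We begin with a relaxation of the recovering property. Let $\mathcal{X}, \mathcal{Y}$ be subsets of a lattice. We call $(\mathcal{X}, \mathcal{Y})$ an \textit{$m$-labelled pair} if there is a map $\lambda: \mathcal{X} \to [m]$ such that for all $x, x' \in \mathcal{X}$ and $y, y' \in \mathcal{Y}$,
\begin{itemize}
\item[(i)] if $x \wedge y=x' \wedge y'$, then $x=x'$;
\item[(ii)] if $x \vee y=x' \vee y'$ and $\lambda(x)=\lambda(x')$, then $y=y'$.
\end{itemize}
Keeping only the most popular label gives a recovering pair, at the cost of a factor $m$. The first lemma removes the labels from two copies at once, and it can do so for much less than a factor $m^2$. Call a list $S_1, \dots, S_m$ of subsets of $[\ell]$ \textit{cancellative} if for every fixed $i$, the sets $S_j \setminus S_i$ with $j \in [m]$ are distinct.

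\begin{lemma}\label{lem_exchange}
Suppose $(\mathcal{X}, \mathcal{Y})$ is an $m$-labelled pair in a lattice $M$, and $S_1, \dots, S_m$ is a cancellative list of subsets of $[\ell]$. Then
$$r\left(M \times M^{\op} \times 2^{[\ell]}\right) \ge \left(|\mathcal{X}||\mathcal{Y}|\right)^2.$$
\end{lemma}
\begin{proof}
Define
\begin{align*}
\mathcal{A}&=\left\{\left(x,\ y',\ [\ell] \setminus S_{\lambda(x)}\right): x \in \mathcal{X},\ y' \in \mathcal{Y}\right\},\\
\mathcal{B}&=\left\{\left(y,\ x',\ S_{\lambda(x')}\right): y \in \mathcal{Y},\ x' \in \mathcal{X}\right\}.
\end{align*}
Both sets have $|\mathcal{X}||\mathcal{Y}|$ elements. Take $a \in \mathcal{A}$ and $b \in \mathcal{B}$ as displayed, and put $i=\lambda(x)$, $j=\lambda(x')$. With the meets and joins on the right taken in $M$, we have
\begin{align*}
a \wedge b&=\left(x \wedge y,\ x' \vee y',\ S_j \setminus S_i\right),\\
a \vee b&=\left(x \vee y,\ x' \wedge y',\ [\ell] \setminus (S_i \setminus S_j)\right).
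\end{align*}

Suppose we are given $a \wedge b$. By (i), its first entry determines $x$, and hence $i$. Once $i$ is known, the third entry determines $j$. By (ii), the second entry together with $j$ determines $y'$. So we have found $a$.

Suppose instead we are given $a \vee b$. By (i), its second entry determines $x'$, and hence $j$. The third entry then determines $i$. By (ii), the first entry together with $i$ determines $y$. So we have found $b$, and $(\mathcal{A}, \mathcal{B})$ is recovering.
\end{proof}

To use this lemma we need an $m$-labelled pair that beats the best sandglass by a factor close to $m$. It will lie in a power of the following lattice.

Fix an integer $k \ge 5$. Let $W$ be the lattice obtained from $2^{[k]}$ by adding a new least element $\bot$ below $\emptyset$. Let
$$U=W^k, \qquad v=|U|=(2^k+1)^k, \qquad u=2^{2k+1},$$
and let $D$ be any distributive lattice with $u$ elements. We form $K$ by placing $U$ on top of $D$ and identifying the greatest element of $D$ with the least element $c=(\bot, \dots, \bot)$ of $U$. Thus $\dn c=D$ and $\up c=U$ in $K$.

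The lattice $K$ is distributive. Indeed, write $D=J(Q)$. Add $k$ pairwise incomparable elements above all of $Q$, and above each of them add $k$ further pairwise incomparable elements of its own. An ideal of the resulting poset $P_K$ either lies in $Q$ or contains $Q$. The ideals of the first kind form $D$ and those of the second kind form $U$, so $K=J(P_K)$.

The purpose of $D$ is to hold the best sandglass at $c$.

\begin{lemma}\label{lem_sandglass}
We have $s(K)=uv$.
\end{lemma}
\begin{proof}
The sandglass centered at $c$ has product $uv$. Let $e \ne c$ be another element of $K$.

If $e \in D$, then $|\dn e| \le u-1$ and $|\up e| \le u+v$. Since $k \ge 5$, we have $u^2=2^{4k+2} \le 2^{k^2}<v$, and so
$$|\dn e|\,|\up e| \le (u-1)(u+v) \le uv+u^2-v<uv.$$

Now suppose $e \in U$. In $W$, the sandglass centered at $\bot$ has product $2^k+1$, and the one centered at a set of size $i$ has product $(2^i+1)2^{k-i} \le 2^{k+1}$. Hence $s(W) \le 2|W|$, and \eqref{eq_product} gives $s(U) \le 2^k v$. Moreover some coordinate of $e$ differs from $\bot$, and every element above $e$ differs from $\bot$ in that coordinate. Therefore $|\up e| \le \left(1-\frac{1}{2^k+1}\right)v$, and
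\begin{align*}
|\dn e|\,|\up e| &\le u\,|\up e|+|\dn e \cap U|\,|\up e|\\
&\le uv-\frac{uv}{2^k+1}+2^k v \le uv.
\end{align*}
The last step uses $u \ge 2^k(2^k+1)$.
\end{proof}

Next we consider the element $d=(\emptyset, \dots, \emptyset)$ of $U$. Its meet with every element of $U$ other than $c$ stays outside $D$, while a join with $d$ destroys only $k$ bits of information. So we can place one copy of $d$ among $2^{\Theta(k^2)}$ coordinates and use its position as an extra message, at a cost of only $2^{O(k)}$.

\begin{lemma}\label{lem_labelled}
For every positive integer $m \le v/2$, the lattice $K^m$ contains an $m$-labelled pair $(\mathcal{X}, \mathcal{Y})$ with
$$|\mathcal{X}||\mathcal{Y}| \ge \frac{m}{2^{3k+2}} \cdot s(K^m).$$
\end{lemma}
\begin{proof}
For $z \in U$, let $\tau(z) \in \mathbb{F}_2^k$ be the indicator vector of the coordinates of $z$ that equal $\bot$. We record two facts. First, $z \wedge d$ has $\bot$ in exactly the same coordinates as $z$, so
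\begin{align}\label{eq_meet}
z \wedge d \notin D \quad \textup{for every } z \in U \setminus \{c\}.
\end{align}
Second, $z \vee d$ arises from $z$ by changing each $\bot$ to $\emptyset$, so
\begin{align}\label{eq_join}
z \vee d \textup{ and } \tau(z) \textup{ together determine } z.
\end{align}

Let $\mathcal{X}$ consist of all $x \in K^m$ that have one coordinate equal to $d$ and all other coordinates in $D$, and let $\lambda(x)$ be the position of $d$. Then $|\mathcal{X}|=mu^{m-1}$. For $w \in \mathbb{F}_2^k$, let
$$\mathcal{Y}_w=\left\{y \in (U \setminus \{c\})^m: \tau(y_1)+\dots+\tau(y_m)=w\right\}.$$
Choose $w$ so that $\mathcal{Y}=\mathcal{Y}_w$ is as large as possible. By averaging and Bernoulli's inequality,
$$|\mathcal{Y}| \ge 2^{-k}(v-1)^m \ge 2^{-k}\left(1-\frac{m}{v}\right)v^m \ge 2^{-k-1}v^m.$$
Lemma \ref{lem_sandglass} and \eqref{eq_product} give $s(K^m)=(uv)^m$. Hence
$$|\mathcal{X}||\mathcal{Y}| \ge \frac{m}{2^{k+1}u} \cdot (uv)^m=\frac{m}{2^{3k+2}} \cdot s(K^m).$$

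It remains to check (i) and (ii). Let $x \in \mathcal{X}$, $y \in \mathcal{Y}$ and $j=\lambda(x)$. For $i \ne j$ we have $x_i \le c \le y_i$, and therefore
$$(x \wedge y)_i=x_i \in D, \qquad (x \vee y)_i=y_i.$$
By \eqref{eq_meet}, the $j$-th coordinate is the only coordinate of $x \wedge y$ outside $D$. So $x \wedge y$ determines $j$ and all $x_i$ with $i \ne j$, which proves (i).

If $j$ and $x \vee y$ are given, we can read off $y_i$ for every $i \ne j$. The equation defining $\mathcal{Y}$ then gives $\tau(y_j)$. We also know $(x \vee y)_j=y_j \vee d$, so \eqref{eq_join} determines $y_j$. This proves (ii).
\end{proof}

We now combine the lemmas.

\begin{proof}[Proof of Theorem \ref{thm_main}]
Take $k=74$, $q=k^2/2=2738$ and $m=3^q$. Then $v>2^{k^2}=4^q \ge 2m$, so Lemma \ref{lem_labelled} applies.

Partition $[3q]$ into $q$ triples, and let $S_1, \dots, S_m$ be the sets that contain exactly one point of each triple. This classical list is cancellative. Indeed, if $S_j \setminus S_i$ meets a triple, it shows the point of $S_j$ there, and otherwise $S_j$ agrees with $S_i$ on that triple.

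Let
$$L=K^m \times (K^{\op})^m \times 2^{[3q]}.$$
By \eqref{eq_product}, $s(L)=s(K^m)^2 \cdot 8^q$. Lemmas \ref{lem_exchange} and \ref{lem_labelled} give
$$\frac{r(L)}{s(L)} \ge \frac{m^2}{2^{6k+4} \cdot 8^q}=2^{-448}\left(\frac{9}{8}\right)^{2738}.$$
Since $9^6=531441>524288=2 \cdot 8^6$ and $2738>6 \cdot 456$, the right-hand side exceeds $2^{8}$. Thus $r(L)>s(L)$.

Finally, $L=J(P)$, where $P$ is the disjoint union of $m$ copies of $P_K$, $m$ copies of its dual, and $3q$ isolated points. If we take $D$ to be the Boolean lattice $2^{[2k+1]}$, then $Q$ is an antichain and $P$ has height three. If we take $D$ to be a chain, then $Q$ is a chain, the Hasse diagram of $P_K$ is a tree, and that of $P$ is a forest.
\end{proof}

\section{An upper bound for distributive lattices}
In this section we prove Theorem \ref{thm_upper}. Set $\theta=\log_2 \varphi$. Then $2^{-\theta}+2^{-2\theta}=1$, and $2/3<\theta<1$ because $4<\varphi^3<8$.

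We use the FKG inequality \cite{FKG71} for the uniform measure in the following form: if $\mathcal{D}$ is a down-closed subset and $\mathcal{U}$ is an up-closed subset of a distributive lattice $L$, then $|\mathcal{D} \cap \mathcal{U}|\,|L| \le |\mathcal{D}|\,|\mathcal{U}|$. It implies that few elements of $L$ can have only a few elements below them.

\begin{lemma}\label{lem_sum}
Every distributive lattice $L$ satisfies
$$\sum_{x \in L} |\dn x|^{-\theta} \le |L|^{\theta}.$$
\end{lemma}
\begin{proof}
We use induction on $|L|$, the case $|L|=1$ being trivial. Write $L=J(P)$ and pick a maximal element $p$ of $P$. Let $L_0$ be the set of ideals that avoid $p$, and $L_1$ the set of those that contain $p$. Both are nonempty sublattices, $L_0$ is down-closed, and $L_1$ is up-closed. Deleting $p$ maps $L_1$ injectively into $L_0$, so $z=|L_1|/|L|$ is at most $1/2$.

For $x \in L_0$ we have $\dn x \subset L_0$. For $x \in L_1$, the FKG inequality gives $|\dn x \cap L_1| \le z\,|\dn x|$. Applying the induction hypothesis to $L_0$ and $L_1$, we obtain
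\begin{align*}
\sum_{x \in L} |\dn x|^{-\theta} &\le \sum_{x \in L_0} |\dn x|^{-\theta}+z^{\theta}\sum_{x \in L_1} |\dn x \cap L_1|^{-\theta}\\
&\le |L_0|^{\theta}+z^{\theta}|L_1|^{\theta}=|L|^{\theta}\left((1-z)^{\theta}+z^{2\theta}\right).
\end{align*}
It suffices to show that $g(z)=(1-z)^{\theta}+z^{2\theta}$ is at most $1$ on $[0,1/2]$. We have $g(0)=g(1/2)=1$, and
$$g''(z)=2\theta(2\theta-1)z^{2\theta-2}-\theta(1-\theta)(1-z)^{\theta-2}.$$
This is a decreasing function of $z$ on $(0,1/2]$. Since $\theta>2/3$ and $\varphi<2$,
$$g''\left(\frac12\right)=\frac{4\theta}{\varphi^2}\left(2(2\theta-1)-(1-\theta)\varphi\right)>0.$$
Hence $g$ is convex on $[0,1/2]$, and $g \le 1$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_upper}]
We may assume that $\mathcal{A}$ and $\mathcal{B}$ are nonempty. Choose $a_0 \in \mathcal{A}$ with $|\dn a_0|$ largest, and $b_0 \in \mathcal{B}$ with $|\up b_0|$ largest. The elements $a \wedge b_0$ with $a \in \mathcal{A}$ are distinct and lie in the distributive lattice $\dn b_0$. Each of them satisfies $|\dn (a \wedge b_0)| \le |\dn a| \le |\dn a_0|$. Lemma \ref{lem_sum}, applied to $\dn b_0$, gives
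$$|\mathcal{A}|\,|\dn a_0|^{-\theta} \le \sum_{a \in \mathcal{A}} |\dn (a \wedge b_0)|^{-\theta} \le |\dn b_0|^{\theta}.$$
The same argument in $L^{\op}$, with the distinct elements $a_0 \vee b$ of $\up a_0$, gives $|\mathcal{B}|\,|\up b_0|^{-\theta} \le |\up a_0|^{\theta}$. Multiplying the two inequalities,
$$|\mathcal{A}||\mathcal{B}| \le \left(|\dn a_0|\,|\up a_0|\right)^{\theta}\left(|\dn b_0|\,|\up b_0|\right)^{\theta} \le s(L)^{2\theta}.$$
\end{proof}

\section{Concluding Remarks}
We have shown that sandglasses are not always optimal in distributive lattices. Let $\gamma_{\mathrm{rec}}$ be the least $\gamma$ such that $|\mathcal{A}||\mathcal{B}| \le s(L)^{\gamma}$ for all recovering pairs in all distributive lattices $L$, and define $\gamma_{\mathrm{can}}$ in the same way for cancellative pairs. Our two theorems and Tolhuizen's construction give
$$1<\gamma_{\mathrm{rec}} \le \gamma_{\mathrm{can}} \le 2\log_2 \varphi, \qquad \gamma_{\mathrm{can}} \ge \log_2 \frac94.$$
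Our lower bound on $\gamma_{\mathrm{rec}}-1$ is extremely small, and we have not tried to optimize it. For cancellative pairs, it is natural to ask whether the theorem of Fang and Huang \cite{FH26} extends to all distributive lattices.

\begin{question}
Is $\gamma_{\mathrm{can}}=\log_2 \frac94$?
\end{question}

The proof of Theorem \ref{thm_main} used only the simplest cancellative lists. Tolhuizen's lists give a better general criterion, which also applies to products of chains.

\begin{corollary}\label{cor_criterion}
Let $\kappa=1/\log_2 \frac94 \approx 0.855$. Suppose a lattice $M$ contains an $m$-labelled pair with $|\mathcal{X}||\mathcal{Y}|>m^{\kappa}s(M)$. Then for some $t$ and $\ell$, the lattice $L=M^t \times (M^{\op})^t \times 2^{[\ell]}$ satisfies $r(L)>s(L)$.
\end{corollary}
\begin{proof}
The pair $(\mathcal{X}^t, \mathcal{Y}^t)$ is $m^t$-labelled in $M^t$. By \cite{Tol2000}, there are cancellative lists of $(3/2-o(1))^{\ell}$ subsets of $[\ell]$. So as $t \to \infty$, we can find a cancellative list of $m^t$ sets with $2^{\ell}=m^{(2\kappa+o(1))t}$. Lemma \ref{lem_exchange} then gives
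$$\frac{r(L)}{s(L)} \ge \left(\frac{|\mathcal{X}||\mathcal{Y}|}{m^{\kappa+o(1)}s(M)}\right)^{2t},$$
which exceeds $1$ for large $t$.
\end{proof}

The bound of Fang and Huang shows that no choice of cancellative lists gives a smaller $\kappa$ in this argument, even if the two sides in Lemma \ref{lem_exchange} use different lists.

By Corollary \ref{cor_criterion}, a single good labelled pair in a product of chains would disprove the Sandglass Conjecture. Our construction does not provide one. In the Boolean version of Lemma \ref{lem_labelled}, with $K=U=2^{[k]}$ and $d=[k]$, the same count gives
$$|\mathcal{X}||\mathcal{Y}| \ge m2^{-k}(1-2^{-k})^m \cdot s(K^m).$$
The factor in front is never more than $1/e$, since the parity check costs as much as the position of $d$ gains. We do not know whether labels help at all in the Boolean lattice.

\begin{question}
Does every $m$-labelled pair in $2^{[n]}$ satisfy $|\mathcal{X}||\mathcal{Y}| \le 2^n$, regardless of $m$?
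\end{question}

The case $m=1$ is Simonyi's conjecture, which remains open.

\begin{thebibliography}{99}

\bibitem{AS94}
R. Ahlswede and G. Simonyi, Note on the optimal structure of recovering set pairs in lattices: the sandglass conjecture, \emph{Discrete Math.} \textbf{128} (1994), 389--394.

\bibitem{Chang26}
F. Chang, A hypercontractive proof of the sharp bound for cancellative pairs, arXiv:2609.09105.

\bibitem{Costa26}
S. Costa, An improved upper bound for recovering pairs, arXiv:2610.03851.

\bibitem{Demin26}
Demin, Recovering pairs and a finite maximum, Zenodo preprint, as cited in \cite{Sha26}.

\bibitem{FH26}
Y. Fang and H. Huang, On cancellative pairs of families of subsets, arXiv:2609.01483.

\bibitem{FKG71}
C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, Correlation inequalities on some partially ordered sets, \emph{Comm. Math. Phys.} \textbf{22} (1971), 89--103.

\bibitem{HanK81}
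T. S. Han and K. Kobayashi, A new achievable rate region for the interference channel, \emph{IEEE Trans. Inform. Theory} \textbf{27} (1981), 49--60.

\bibitem{HK95}
R. Holzman and J. K\"orner, Cancellative pairs of families of sets, \emph{European J. Combin.} \textbf{16} (1995), 263--266.

\bibitem{Janzer18}
B. Janzer, A new upper bound for cancellative pairs, \emph{Electron. J. Combin.} \textbf{25} (2018), P2.13.

\bibitem{MSV25}
A. Mond, V. Souza and L. Versteegen, The sandglass conjecture beyond cancellative pairs, arXiv:2508.21819.

\bibitem{NY20}
C. Nair and M. Yazdanpanah, On the AND-OR interference channel and the sandglass conjecture, \emph{Proc. IEEE Int. Symp. Inform. Theory} (2020), 1540--1545.

\bibitem{Sha26}
Z. Sha, Ordered templates for recovering pairs and the AND-OR interference channel, arXiv:2612.41985.

\bibitem{Soltesz18}
D. Solt\'esz, New bounds on Simonyi's conjecture, \emph{European J. Combin.} \textbf{70} (2018), 251--267.

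\bibitem{Tol2000}
L. M. Tolhuizen, New rate pairs in the zero-error capacity region of the binary multiplying channel without feedback, \emph{IEEE Trans. Inform. Theory} \textbf{46} (2000), 1043--1046.

\end{thebibliography}

\end{document}
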